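\documentclass[12pt,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\stm}[2]{\par\medskip\noindent\textbf{(#1)} \textit{#2}\par\medskip}
\begin{document}
\title{Hodge duality and all pseudo-Riemannian shadows of the standard model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the Dirac operators with Hodge duality on the finite geometry of the standard model, together with all their Krein structures, for arbitrary numbers of generations and of right-handed neutrinos. For $N$ complete generations these operators form exactly $(N+1)^2$ connected families. Each operator has, up to sign, a unique nontrivial Krein structure commuting with the real structure. Exactly two of these structures are time orientations, and one nonzero up-type Yukawa coupling selects the lepton-quark symmetry. For such Krein structures, no proper pseudo-Riemannian extension satisfies the second-order condition.
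\end{abstract}
\maketitle

\section{Introduction}

In noncommutative geometry the masses and mixings of the elementary fermions are metric data: they are the entries of the Dirac operator of a finite spectral triple over $\C\oplus\mathbb{H}\oplus M_3(\C)$ \cite{co,grav}. The general theory of such triples \cite{ps,kraj,cacic} permits many more entries than are observed, and some of them produce leptoquarks that break the colour symmetry \cite{PSS}.

Several geometric principles have been proposed to remove them. For one generation, the second-order condition leaves four families of Dirac operators \cite{bf,bbb}, and the operators that satisfy the stronger Hodge duality were classified in \cite{das}. For several generations, Hodge duality was studied for the conventional Dirac operator, from which leptoquarks are excluded at the outset, and separate necessary and sufficient conditions were found \cite{ds}. Bochniak and Sitarz \cite{bs} proposed to view the grading that separates leptons from quarks as a remnant, or shadow, of a pseudo-Riemannian structure. They examined, for one generation, the time orientations given by a single product $\pi(a)J\pi(b)J^{-1}$, and concluded that this grading is the only nontrivial one that allows Hodge duality. Their approach was extended to Pati-Salam models in \cite{bwz}. Krein structures in other formulations of the model are discussed in \cite{bb,mar}.

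These results leave open which operators satisfy Hodge duality for several generations, and whether the uniqueness persists for sums of products or for gradings that act on flavour. It was also asked in \cite{bs} what the full pseudo-Riemannian triple behind the shadow might be.

In this paper we answer these questions for $N$ generations and $n$ right-handed neutrinos, with no ansatz for the Dirac operator or for the grading. We first show that, over any finite algebra, Hodge duality places every Krein structure in the centre of the Clifford algebra. We then determine all Dirac operators of the standard model with Hodge duality, statements (VI) and (VII), and all their Krein structures, statement (VIII). For $N=n=3$ there are sixteen connected families. Four carry the lepton-quark symmetry, four carry a second time orientation that is missing from \cite{bs}, and eight carry flavour-dependent gradings that have no analogue for one generation. The uniqueness in \cite{bs} therefore fails for general sums, but it holds for every $N$ and $n$ once a single up-type quark is massive. The full pseudo-Riemannian triples are treated in statement (IX).

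We close with the notation. All spaces are finite-dimensional. We write $T^J=JTJ^{-1}$ for operators and sets of operators, and a prime on an algebra denotes its commutant. The complex span of the represented algebra $\pi(A)$ is $\A$. A bar denotes the complex conjugate of a matrix, a subspace or a module.

\section{Pseudo-Riemannian spectral triples}

We use the definitions of \cite{bs}. A real even triple consists of a $*$-representation $\pi$ of a unital algebra $A$ on $H$, a grading $\gamma\in\A'$, an antiunitary $J$ with $\A^J\subset\A'$, and an operator $\DD$ that anticommutes with $\gamma$ and obeys the first-order condition $[[\DD,a],b^J]=0$ for $a,b\in\A$. The signs in $J^2=\pm1$, $\DD^J=\pm\DD$, $\gamma^J=\pm\gamma$ are fixed by the $KO$-dimension. In $KO$-dimension $6$ they are $+,+,-$.

A pseudo-Riemannian triple of signature $(p,q)$ has $KO$-dimension $p-q$ modulo $8$ and carries a Krein structure, which is an operator $\beta=\beta^\dagger=\beta^{-1}\in\A'$ with
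\begin{equation}
\DD^\dagger=(-1)^p\beta\DD\beta,\qquad \beta\gamma=(-1)^p\gamma\beta,\qquad \beta^J=\eta\beta .
\end{equation}
Here $\eta$ is a sign, equal to $(-1)^{p/2}$ for even $p$. The Krein structure is a time orientation if it is a finite sum of terms
\begin{equation}\label{cycle}
\pi(b)^J\,\pi(b_0)[\DD,\pi(b_1)]\cdots[\DD,\pi(b_p)] .
\end{equation}
For $p=0$ such a sum is called a $0$-cycle.

We shall see that the standard model requires even $p$, and until then we assume it. The Riemannian shadow $D=\frac12(\DD+\DD^\dagger)$ is a self-adjoint Dirac operator for the same $\pi,\gamma,J$, and it commutes with $\beta$. Conversely, a self-adjoint $D$ that commutes with $\beta$ is the shadow of $\DD=D$. In this situation we call $\beta$ a \emph{Krein structure of $D$}. The letter $D$ always denotes a self-adjoint Dirac operator.

The Clifford algebra $\Cl_{\DD}$ is the $*$-algebra generated by $\A$ and $[\DD,\A]$. As in \cite{das}, the second-order condition and Hodge duality are, respectively,
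\begin{equation}\label{hodge}
\Cl_\DD^J\subset\Cl_\DD'\qquad\text{and}\qquad \Cl_\DD^J=\Cl_\DD' .
\end{equation}
We call $D$ a \emph{Hodge operator} if it satisfies the latter, and we abbreviate $\Cl_D$ to $\Cl$.

\section{Finite spectral triples}

In this section the algebra and the $KO$-dimension are arbitrary. Let $D$ satisfy the second-order condition. Then $H$ is a bimodule over $\Cl$, and we may decompose it as is done for $\A$ in \cite{ps,kraj}. Let $W_s$ be the inequivalent irreducible $\Cl$-modules, $w_s$ their dimensions and $E_s$ the corresponding central projections. Then
\begin{equation}\label{mu}
H=\bigoplus_{s,t}H^{st},\qquad H^{st}=E_sE_t^JH\cong W_s\otimes\overline{W_t}\otimes\C^{\mu_{st}} .
\end{equation}
The matrix $\mu$ has no zero row, and it is symmetric because $JH^{st}=H^{ts}$. Comparing dimensions, a method also used in \cite{das}, gives the following criterion.

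\stm{I}{Hodge duality holds if and only if $\mu$ is the permutation matrix of an involution $\sigma$. In that case $E_s^J=E_{\sigma(s)}$.}

Indeed, we have
\begin{equation}\label{dims}
\dim\Cl'=\sum_s\Big(\sum_t\mu_{st}w_t\Big)^2\ \geq\ \sum_{s,t}\mu_{st}^2w_t^2\ \geq\ \sum_tw_t^2=\dim\Cl^J .
\end{equation}
The first inequality is an equality exactly when each row has one nonzero entry. The second is an equality exactly when each column has one nonzero entry and this entry is $1$. A symmetric permutation matrix represents an involution, and then $E_s^JH=H^{\sigma(s)s}=E_{\sigma(s)}H$.

Note that $\dim\Cl'$ is upper semicontinuous in $D$, whereas $\dim\Cl$ is lower semicontinuous. By (\ref{dims}), Hodge duality is thus an open condition among the operators that satisfy the second-order condition.

\subsection{The Krein structure under Hodge duality}

The search for Krein structures now reduces to a choice of finitely many signs.

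\stm{II}{The Krein structures of a Hodge operator $D$ are exactly those operators $\sum_s b_sE_s$, with $b_s=\pm1$ and $b_{\sigma(s)}=\eta b_s$, that commute with $\gamma$ and $D$.}

Since $\beta$ commutes with $\A$ and $D$, it lies in $\Cl'=\Cl^J$. Hence $\beta=\eta\beta^J$ lies in $\Cl$ as well, so it is central. A central self-adjoint involution has the form $\sum_sb_sE_s$ with $b_s=\pm1$. By (I), the relation $\beta^J=\eta\beta$ reads $b_{\sigma(s)}=\eta b_s$. Conversely, such an operator commutes with $\A\subset\Cl$, so only the two listed conditions remain to be imposed.

\subsection{Pseudo-Riemannian triples from Riemannian}

Centrality also controls the part of $\DD$ that is lost in the shadow.

\stm{III}{If $\DD$ satisfies the second-order condition and its shadow $D$ is a Hodge operator, then $\DD-D$ commutes with $\A$.}

The algebra $\Cl_\DD$ contains $[\DD^\dagger,a]=-[\DD,a^\dagger]^\dagger$, so it contains $\Cl$. Therefore
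\begin{equation}
\Cl\subset\Cl_\DD\subset(\Cl_\DD^J)'\subset(\Cl^J)'=\Cl''=\Cl .
\end{equation}
Put $K=\DD-D=\frac12(\DD-\DD^\dagger)$. For $a\in\A$ the commutator $[K,a]$ belongs to $\Cl$, so it commutes with $\beta$ by (II). It also anticommutes with $\beta$, because $\beta K\beta=-K$. Hence it vanishes.

\section{The Standard Model}

For $A=\C\oplus\mathbb{H}\oplus M_3(\C)$, an element $(\lambda,h,m)$ acts through the four irreducible representations $\lambda,\bar\lambda,h,m$. We call them the types $1,\bar1,2,3$, and denote their spaces by $V_i$ and their central projections by $P_i\in\A$. The spaces $H_{ij}=P_iP_j^JH$ are listed in Table \ref{tab}. Each multiplet in position $(i,j)$ is the tensor product of $V_i\otimes\overline{V_j}$ with a flavour space. This is $\C^n$ for $\nu_R,\bar\nu_R$ and $\C^N$ for the others, where $N\geq1$ and $n\geq0$. The usual model has $n=N=3$. The operator $J$ exchanges each multiplet with its antiparticles and conjugates the coordinates.

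\begin{table}[h]
\caption{The spaces $H_{ij}$, with row $i$ and column $j$. Superscripts give the value of $\gamma$.}
\label{tab}
\begin{tabular}{|c||c|c|c|c|}\hline
 & $1$ & $\bar1$ & $2$ & $3$\\ \hline\hline
$\;1\;$ & $\;\nu_R^+\oplus\bar\nu_R^-\;$ & $\;\bar e_R^-\;$ & $\;\bar L^+\;$ & $\;u_R^+\;$\\ \hline
$\bar1$ & $e_R^+$ & $0$ & $0$ & $d_R^+$\\ \hline
$2$ & $L^-$ & $0$ & $0$ & $Q^-$\\ \hline
$3$ & $\bar u_R^-$ & $\bar d_R^-$ & $\bar Q^+$ & $0$\\ \hline
\end{tabular}
\end{table}

Let us recall how the general Dirac operator is obtained \cite{ps,kraj,das}. The operator
\begin{equation}
\Delta=\sum_{i\neq j}P_iDP_j=\sum_{i\neq j}P_i[D,P_j]
\end{equation}
lies in $\Cl$ and commutes with $\A^J$, so it preserves the columns of the table. The remainder $\delta$ in
\begin{equation}\label{dec}
D=\Delta+\Delta^J+\delta
\end{equation}
preserves every $H_{ij}$. Being odd, it is supported on $H_{11}$, where it is given by a Majorana matrix $M:\nu_R\to\bar\nu_R$. The relation $\delta^J=\delta$ means $M=M^T$. Both $\Delta^J$ and $\delta$ commute with $\A$, so $\Cl$ is generated by $\A$ and $\Delta$.

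As $\gamma$ is constant on each of the columns $\bar1$ and $2$, the odd operator $\Delta$ vanishes there. In the other two columns its blocks from $\gamma=1$ to $\gamma=-1$ are
\begin{equation}\label{blocks}
\begin{gathered}
y^\nu_\alpha:\nu_R\to L,\quad y^e_\alpha:e_R\to L,\quad y^u_\alpha:u_R\to Q,\quad y^d_\alpha:d_R\to Q,\\
x^\nu_r:\nu_R\to\bar u_R,\quad x^e_r:e_R\to\bar u_R,\quad z:e_R\to\bar\nu_R .
\end{gathered}
\end{equation}
Each symbol is a matrix between flavour spaces, and $\alpha=1,2$ and $r=1,2,3$ label the isospin and colour components of the target. The $y$'s are Yukawa couplings and the $x$'s are leptoquark couplings. Any choice of (\ref{blocks}) and of a symmetric $M$ defines a Dirac operator. We write $y^u$ for the $2N\times N$ matrix formed by $y^u_1$ and $y^u_2$.

\subsection{Signatures and time orientations}

Let $\Pi_f$ be the projection onto the multiplet $f$ and its antiparticles, for $f=\nu,e,L,u,d,Q$. Our first statement does not use Hodge duality.

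\stm{IV}{A Krein structure requires even $p$, and a time orientation requires $p=0$. The Krein structures with $p=0$ that are $0$-cycles are exactly the operators $\sum_f\pm\Pi_f$, with independent signs.}

The operator $\beta$ commutes with $\A$ and $\A^J$, so it preserves $H_{21}=L$. As observed in \cite{bs}, it then cannot anticommute with $\gamma$, which is constant there. Next, every $[\DD,b]$ is odd and preserves column $2$, so it vanishes on that column. For $p>0$ a sum of terms (\ref{cycle}) is therefore not invertible.

A $0$-cycle acts on $H_{ij}$ only through the factor $V_i\otimes\overline{V_j}$. If it commutes with $\A$ and $\A^J$, it is a scalar there, and $\beta^2=1$, $\beta^J=\beta$ give the stated form. For the converse put $a=\pi(1,0,0)$, $\tilde a=\pi(i,0,0)$, $b=\pi(0,1,0)$, $c=\pi(0,0,1)$ and $\tilde c=\pi(0,0,i)$. Since $\tilde a=i(P_1-P_{\bar1})$ and $\tilde c=iP_3$, the table gives
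\begin{equation}\label{cycles}
\begin{aligned}
aa^J&=\Pi_\nu+\Pi_e, &\quad ac^J+ca^J&=\Pi_u+\Pi_d, &\quad ab^J+ba^J&=\Pi_L,\\
\tilde a\tilde a^J&=\Pi_\nu-\Pi_e, & \tilde a\tilde c^J+\tilde c\tilde a^J&=\Pi_u-\Pi_d, & bc^J+cb^J&=\Pi_Q .
\end{aligned}
\end{equation}
So every real combination of the $\Pi_f$ is a $0$-cycle. For $n>0$ this gives $31$ nontrivial candidates up to sign, of which three were examined in \cite{bs}.

\subsection{The second-order condition}

We say that a pair of subspaces $U\subset\C^N$, $Z\subset\C^n$ is \emph{adapted} to $D$ if, for all values of the indices,
\begin{equation}\label{adapted}
\ran x^f_r\subset\bar U,\qquad y^u_\alpha U=0,\qquad \ran z\subset\bar Z,\qquad y^\nu_\alpha Z=x^\nu_rZ=0 .
\end{equation}
Write $u_R(U)$ for the part of $u_R$ with flavour in $U$, and similarly for other multiplets. Let $S_1$ and $S_3$ be the spaces $V_1$ and $V_3$ with $\Delta$ acting as zero. For an adapted pair define
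\begin{equation}\label{XY}
\begin{aligned}
X&=\nu_R(Z^\perp)\oplus\bar\nu_R(\bar Z)\oplus e_R\oplus L\oplus\bar u_R(\bar U),\\
Y\otimes\overline{S_3}&=u_R(U^\perp)\oplus d_R\oplus Q,
\end{aligned}
\end{equation}
where the colour factor has been split off in the second line. These two spaces and their images under $J$ are mutually orthogonal, span $H$, and are invariant under $\A$, $\A^J$ and $\gamma$. By (\ref{adapted}), $\Delta$ preserves the two spaces and vanishes on their images. The images lie in rows $1$ and $3$, respectively. Hence
\begin{equation}\label{four}
H=(X\otimes\overline{S_1})\oplus(S_1\otimes\overline X)\oplus(Y\otimes\overline{S_3})\oplus(S_3\otimes\overline Y),
\end{equation}
with $\Cl$ acting on the first factors and $\Cl^J$ on the second. For the conventional Dirac operator this corresponds to the doubling described in \cite{bs2}. We now show that it is the general situation, which extends the one-generation result of \cite{bf,bbb}.

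\stm{V}{The operator $D$ satisfies the second-order condition if and only if it has an adapted pair, that is, if and only if $y^u_\alpha\bar x^f_r=0$, $y^\nu_\alpha\bar z=0$ and $x^\nu_r\bar z=0$ for all values of the indices.}

Sufficiency follows from (\ref{four}). For necessity, suppose that $H^{st}\neq0$ in (\ref{mu}) and that $\Delta$ is nonzero on both $W_s$ and $W_t$. If $W_t$ contained a type $j\in\{\bar1,2\}$, then $P_j^JH^{st}$ would be a nonzero multiple of $W_s$ inside column $j$, where $\Delta=0$. So $W_t$ contains only the types $1$ and $3$, and by the symmetry of $\mu$ so does $W_s$. Since $\Delta$ changes the type, both modules contain the type $3$. This contradicts $H_{33}=0$.

Thus on each $H^{st}$ either $\Delta$ or $\Delta^J$ vanishes, and the linear span $R$ of $\A\Delta H$ is orthogonal to $JR$. The space $R$ is invariant under $\A$, $\A^J$ and $\gamma$, and so under the projections onto the individual multiplets. It therefore contains
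\begin{equation}
\nu_R(\ran y^{\nu\dagger}_\alpha),\quad \nu_R(\ran x^{\nu\dagger}_r),\quad \bar\nu_R(\ran z),\quad u_R(\ran y^{u\dagger}_\alpha),\quad \bar u_R(\ran x^f_r).
\end{equation}
Now $R\perp JR$ gives the three matrix equations. They say that the pair
\begin{equation}\label{minimal}
U=\sum_{f,r}\ran\bar x^f_r,\qquad Z=\ran\bar z
\end{equation}
is adapted.

\subsection{Classification of Dirac operators with Hodge duality}

For an adapted pair we put $k=\dim U$ and $l=\dim Z$.

\stm{VI}{Let $(U,Z)$ be adapted to $D$. Then $D$ is a Hodge operator if and only if $X$ and $Y$ are irreducible and inequivalent $\Cl$-modules. In that case the adapted pair is unique, it is given by (\ref{minimal}), and
\begin{equation}\label{cliff}
\Cl\cong\C\oplus M_3(\C)\oplus M_{3N+n+3k}(\C)\oplus M_{4N-k}(\C).
\end{equation}}

Indeed, if $X$ or $Y$ is reducible, then by (\ref{four}) the column of $\mu$ labelled by $S_1$ or $S_3$ has sum at least two. If they are irreducible and equivalent, their common row has two nonzero entries. In both cases (I) excludes Hodge duality. In the remaining case $X,Y,S_1,S_3$ are pairwise inequivalent, since only the first two contain the type $2$. Then $\mu$ is the permutation $X\leftrightarrow S_1$, $Y\leftrightarrow S_3$, and the dimensions in (\ref{XY}) give (\ref{cliff}).

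Irreducibility also implies that neither $X$ nor $Y$ contains a nonzero $\A$-submodule annihilated by $\Delta$ inside a multiplet of type $1$ or $3$. Applied to $\bar u_R(\bar U)$ and $\bar\nu_R(\bar Z)$, this gives (\ref{minimal}) and proves (VI). Applied to $u_R(U^\perp)$ and $\nu_R(Z^\perp)$, it gives in addition
\begin{equation}\label{kernels}
U=\ker y^u,\qquad Z=\bigcap_\alpha\ker y^\nu_\alpha\cap\bigcap_r\ker x^\nu_r .
\end{equation}

The criterion can be written as linear equations in flavour space. Since $\gamma$ normalizes $\Cl$, the even and odd parts of an intertwiner between any two of the modules $X,Y$ are again intertwiners. An odd intertwiner $T$ vanishes on the component of type $2$, because $\gamma=-1$ there in both modules. If the even commutant of its domain consists of scalars, then $T^\dagger T$ is a scalar with nonzero kernel, so $T=0$. It is thus enough to consider even intertwiners. Consequently $X$ is irreducible exactly when the only Hermitian solutions of
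\begin{equation}\label{irrX}
T_Ly^f_\alpha=y^f_\alpha T_f,\qquad T_{\bar u}x^f_r=x^f_rT_f\quad(f=\nu,e),\qquad T_{\bar\nu}z=zT_e
\end{equation}
are those in which all the $T$'s equal one scalar. Here $T_\nu,T_{\bar\nu},T_{\bar u}$ act on $Z^\perp,\bar Z,\bar U$. The same holds for $Y$ with the system
\begin{equation}\label{irrY}
T_Qy^f_\alpha=y^f_\alpha T_f\quad(f=u,d),
\end{equation}
where $T_u$ acts on $U^\perp$. An even equivalence preserves the multiplicity of each type in each eigenspace of $\gamma$. So irreducible $X$ and $Y$ are equivalent exactly when $k=l=0$, $n=N$, and there are unitary matrices with
\begin{equation}\label{equiv}
Ty^\nu_\alpha=y^u_\alpha T_1,\qquad Ty^e_\alpha=y^d_\alpha T_2 .
\end{equation}

We can now describe the whole space of solutions.

\stm{VII}{The connected components of the space of Hodge operators are in bijection with the pairs of integers $(k,l)$ such that
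\begin{equation}\label{range}
0\leq k\leq N,\qquad 0\leq l\leq\min(n,N),\qquad n-l\leq 2N+3k .
\end{equation}
The component $(k,l)$ is a manifold of real dimension $2d_{kl}$, where
\begin{equation}\label{dkl}
d_{kl}=6N^2+2Nn+\tfrac12n(n+1)+k(2N+3n-k)+l(n-N-l)-3kl .
\end{equation}
In particular, there are $(N+1)^2$ components for $n=N$. Hodge operators exist if and only if $n\leq6N$, and those without leptoquarks exist if and only if $n\leq3N$.}

\emph{The invariants.} By (\ref{minimal}), $l$ is the rank of the $n\times N$ matrix $z$. By (\ref{kernels}), the matrices $y^\nu_\alpha,x^\nu_r$ together embed $Z^\perp$ in $\C^{2N}\oplus\bar U^{\oplus3}$. This proves that (\ref{range}) is necessary. The same two formulas express each of $k$, $N-k$, $l$ and $n-l$ as the rank of a matrix that depends continuously on $D$. Ranks are lower semicontinuous, so $k$ and $l$ are locally constant on the Hodge operators. It follows that $U$ and $Z$ depend continuously on $D$.

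\emph{Existence.} Fix $U,Z$ with dimensions satisfying (\ref{range}), and let $F$ be the nilpotent $N\times N$ Jordan block. Take
\begin{equation}
y^e_1=1_N,\qquad y^d_1=2\cdot 1_N,\qquad y^e_2=y^d_2=F .
\end{equation}
Let $x^e_1$ and $y^u_1$ be the orthogonal projections onto $\bar U$ and $U^\perp$, and let $z$ be any map onto $\bar Z$. Choose $(y^\nu_\alpha,x^\nu_r):\C^n\to\C^{2N}\oplus\bar U^{\oplus3}$ with kernel $Z$, and set the other blocks to zero. These choices are possible by (\ref{range}).

In (\ref{irrX}) we obtain that $T_L=T_e$ is a Hermitian matrix commuting with $F$, so it is a scalar $t$. Surjectivity of $x^e_1$ and $z$ gives $T_{\bar u}=t$ and $T_{\bar\nu}=t$, and injectivity on $Z^\perp$ gives $T_\nu=t$. The system (\ref{irrY}) is solved in the same way. Finally, the trace of $P_{\bar1}\Delta P_2\Delta P_{\bar1}$ is $2N-1$ on $X$ and $5N-1$ on $Y$, so the modules are inequivalent.

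\emph{Connectedness.} We use the principal orbit theorem (\cite{bredon}, Theorem IV.3.1). For a smooth action of a compact Lie group $G$ on a connected manifold, it provides a stabilizer $G_0$ such that every stabilizer contains a conjugate of $G_0$. The points with stabilizer conjugate to $G_0$ form an open dense set $O$, and $O/G$ is connected.

Keep $U,Z$ fixed, and let $\mathcal V$ be the complex vector space of all $(y,x,z,M)$ satisfying (\ref{adapted}). Let $G$ be the group of pairs of even unitaries on $X$ and on $Y$ that commute with $\A$. It is a product of unitary groups, hence connected. It acts on $\mathcal V$ by conjugating $\Delta$ and leaving $M$ unchanged. Every stabilizer contains the scalars $U(1)\times U(1)$, and by (\ref{irrX}) and (\ref{irrY}) it equals this subgroup exactly when $X$ and $Y$ are irreducible. We have just seen that this happens at some point. Hence $O$ is precisely the set where both modules are irreducible. It is connected, because $G$ and $O/G$ are.

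Unless $k=l=0$ and $n=N$, the set $O$ is already the set of Hodge operators in $\mathcal V$. In the exceptional case, let $B\subset\mathcal V$ be the set where the linear system (\ref{equiv}) has any nonzero solution. It is defined by the vanishing of minors, so it is complex algebraic. It is a proper subset, since it contains no point with $y^\nu_1=y^u_1=y^u_2=y^d_1=1_N$ and $y^\nu_2=0$. Thus $O\setminus B$ is connected and dense in $O$. The Hodge operators in $\mathcal V$ lie between $O\setminus B$ and $O$, so they too form a connected set.

The connected group $U(N)\times U(n)$ rotates the flavours of $u_R$ and $\nu_R$, with the conjugate action on their antiparticles. It commutes with $\A,\gamma,J$, so it preserves Hodge duality, and it is transitive on the pairs $(U,Z)$ of given dimensions. Therefore all Hodge operators with given $(k,l)$ form one connected set.

\emph{Dimension.} The map $D\mapsto(U,Z,D)$ identifies this set with an open subset of a vector bundle with fibre $\mathcal V$. The base is a product of two Grassmannians, of complex dimension $k(N-k)+l(n-l)$, and
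\begin{equation}
\dim_\C\mathcal V=(2N+3k)(n-l+N)+lN+2N(2N-k)+\tfrac12n(n+1).
\end{equation}
The sum is (\ref{dkl}). The last assertions of (VII) follow from (\ref{range}), because $x=0$ is equivalent to $k=0$.

As a check, for $N=n=1$ the pairs $(0,0),(0,1),(1,0),(1,1)$ give $d_{kl}=9,8,13,9$. These are the numbers of complex parameters in the four cases of \cite{das}. For $N=n=3$ the component $(0,0)$ has real dimension $156$, whereas the leptoquark component $(3,0)$ has dimension $228$.

\subsection{Classification of pseudo-Riemannian shadows}

Let $D$ be a Hodge operator, and let $E_X,E_Y$ be the projections onto the two spaces (\ref{XY}). The minimal central projections of $\Cl$ are $E_X,E_Y,E_X^J,E_Y^J$. Define
\begin{equation}
\beta_U=E_X+E_X^J-E_Y-E_Y^J,\qquad \kappa=E_X+E_Y-E_X^J-E_Y^J .
\end{equation}
The operator $\beta_U$ equals $1$ on the leptons and on $u_R(U)$, equals $-1$ on the remaining quarks, and takes the same values on the antiparticles. For $U=0$ and $U=\C^N$ it becomes, respectively,
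\begin{equation}
\beta_0=\pi(1,1,-1)\,\pi(1,1,-1)^J,\qquad \beta_*=\beta_0+2\Pi_u .
\end{equation}
The first of these is the lepton-quark symmetry of \cite{bs}.

\stm{VIII}{Let $D$ be a Hodge operator with adapted pair $(U,Z)$, so that $U=\ker y^u$.
\begin{itemize}
\item[(a)] For $p\equiv0\pmod4$ its Krein structures are exactly $\pm1$ and $\pm\beta_U$.
\item[(b)] For $p\equiv2\pmod4$ it has a Krein structure if and only if the bilinear form $v^TMw$ vanishes on $Z\times Z$ and on $Z^\perp\times Z^\perp$. The Krein structures are then $\pm\kappa$ and $\pm\kappa\beta_U$.
\item[(c)] It has a time orientation other than $\pm1$ if and only if $k=0$ or $k=N$. This orientation is $\pm\beta_0$ in the first case and $\pm\beta_*$ in the second.
\end{itemize}}

By (II), the listed operators are the only candidates for $\eta=1$ and $\eta=-1$. They commute with $\gamma$, $\Delta$ and $\Delta^J$, so only their commutator with $\delta$ has to be checked. The support $H_{11}$ of $\delta$ lies in $X\oplus JX$, where $\beta_U=1$, and this proves (a). On $H_{11}$ the two eigenspaces of $\kappa$ are
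\begin{equation}
\nu_R(Z^\perp)\oplus\bar\nu_R(\bar Z)\qquad\text{and}\qquad\nu_R(Z)\oplus\bar\nu_R(\bar Z^\perp).
\end{equation}
They are preserved by $\delta$ exactly when $MZ^\perp\subset\bar Z$ and $MZ\subset\bar Z^\perp$, which is the condition in (b). Finally, by (IV) the operator $\beta_U$ is a time orientation exactly when it is constant on $u_R$, and this proves (c).

For $k=l=0$ the operator $\kappa$ separates particles from antiparticles. It is the $S^0$-real structure of \cite{co}, and it requires $M=0$. The grading $\beta_*$ is a sum of the cycles (\ref{cycles}), and it does not appear among the single products of \cite{bs}. By (VII) it is the time orientation of a Hodge operator whenever $n\leq6N$, in particular for one generation. All such operators contain leptoquarks. Hodge duality and a nontrivial time orientation are therefore not enough to exclude them.

However, $k=N$ means $y^u=0$. We arrive at the following form of the uniqueness, valid for all $N$ and $n$: \emph{if a Hodge operator has a time orientation $\beta\neq\pm1$ and $y^u\neq0$, then $\beta=\pm\beta_0$, all leptoquark couplings vanish, and $y^u$ has rank $N$.} The assumption that $\beta$ is a time orientation cannot be dropped, as the components with $0<k<N$ show. It becomes unnecessary if $y^u$ is known to have rank $N$, since then $\pm\beta_0$ are the only nontrivial Krein structures that commute with $J$.

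\subsection{The full pseudo-Riemannian triple}

The triples with shadow $D$ and Krein structure $\beta$ are given by $\DD=D+K$, where $K$ is anti-self-adjoint, odd and of first order, commutes with $J$ and anticommutes with $\beta$. The derivation of (\ref{dec}) did not use self-adjointness. So $K$ is also described by blocks of the form (\ref{blocks}) and a Majorana matrix, which is now antisymmetric. For $\beta=\beta_0$ the blocks that anticommute with $\beta$ are exactly the $x$'s. The extensions then form a space of complex dimension $3N(n+N)$, which consists entirely of leptoquark couplings.

\stm{IX}{Suppose that $\DD$ satisfies the second-order condition and that its shadow $D$ is a Hodge operator. If $p\equiv0\pmod4$, and in particular if the triple is time-oriented, then $\DD=D$. If $p\equiv2\pmod4$, then $\DD-D$ is an antisymmetric Majorana term.}

Indeed, by (III) the operator $K$ commutes with every $P_i$. Only the last term of (\ref{dec}) survives for $K$, so $K$ is supported on $H_{11}$. For $p\equiv0\pmod4$ the operator $\beta$ is a scalar on $H_{11}$ by (VIII), and $\beta K=-K\beta$ forces $K=0$.

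For $\beta=\beta_0$ the same conclusion holds under the weaker hypothesis $[[\DD,a],[\DD,b]^J]=0$, which does not involve adjoints. In this case $\widetilde\Delta=\sum_{i\neq j}P_i[\DD,P_j]$ commutes with $P_1^J\widetilde\Delta^J$ and vanishes on $\bar Q$. It therefore vanishes on $P_1^J\widetilde\Delta^J\bar Q$, which is all of $\bar u_R$ because $y^u$ has rank $N$. Hence the leptoquark blocks of $K$ are zero.

\subsection{The physical Dirac operator}

The conventional operator \cite{grav} has $x=z=0$, and its only Yukawa blocks are
\begin{equation}
y^\nu_1=\Upsilon_\nu,\qquad y^e_2=\Upsilon_e,\qquad y^u_1=\Upsilon_u,\qquad y^d_2=\Upsilon_d .
\end{equation}
Put $m_f=\Upsilon_f\Upsilon_f^\dagger\in M_N(\C)$.

\stm{X}{The conventional operator satisfies Hodge duality if and only if all four $\Upsilon_f$ are injective, each of the pairs $(m_\nu,m_e)$ and $(m_u,m_d)$ generates $M_N(\C)$, and no unitary matrix conjugates the first pair to the second.}

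The pair $U=Z=0$ is adapted. Injectivity is necessary, because a vector in a kernel would span a proper submodule of $X$ or $Y$. Assume it holds. An even intertwiner from $X$ to $Y$ is a triple $(T,T_1,T_2)$ with
\begin{equation}\label{phys}
T\Upsilon_\nu=\Upsilon_uT_1,\qquad T_1\Upsilon_\nu^\dagger=\Upsilon_u^\dagger T,
\end{equation}
and the same relations for $T_2,\Upsilon_e,\Upsilon_d$. They imply $Tm_\nu=m_uT$ and $Tm_e=m_dT$. Conversely, such a $T$ maps $\ran\Upsilon_\nu=\ran m_\nu$ into $\ran\Upsilon_u$, so the first equation of (\ref{phys}) has a unique solution $T_1$. The second follows by cancelling $\Upsilon_u$ in $\Upsilon_uT_1\Upsilon_\nu^\dagger=Tm_\nu=\Upsilon_u\Upsilon_u^\dagger T$. The matrix $T_2$ is found in the same way. The even intertwiners of the modules thus correspond bijectively to the intertwiners of the matrix pairs. The argument also applies to maps from $X$ to $X$ and from $Y$ to $Y$, and (X) follows from (VI) and Schur's lemma.

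For $n=N$ the first two conditions were found in \cite{ds}, where the third was replaced by the stronger requirement that corresponding leptons and quarks have no mass in common. It was concluded there that Hodge duality requires all neutrinos to be massive. By (X), this conclusion depends on the choice $n=N$. For $N=3$, injectivity gives $n\leq3$, and $n=0$ is excluded because $m_e$ alone does not generate $M_3(\C)$. Each of $n=1,2,3$ occurs: take $m_e$ diagonal with distinct positive entries, $m_\nu$ of rank $n$ with no zero entry, and generic quark couplings. The model with two right-handed neutrinos, in which one neutrino is exactly massless, therefore satisfies Hodge duality for such couplings.

\section{Conclusions}

For the finite geometry of the standard model, with its usual grading and the first-order condition, Hodge duality by itself produces a nontrivial Krein structure commuting with $J$. This structure is unique up to sign and is determined by the kernel of the up-type Yukawa matrix. It is a time orientation only when that kernel is zero or the whole flavour space, and the mass of the top quark rules out the second possibility. The lepton-quark symmetry and the absence of leptoquarks then follow for any number of generations and of right-handed neutrinos.

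The classification also restricts the search for a larger pseudo-Riemannian geometry. On the same algebra and Hilbert space, every proper extension with the lepton-quark time orientation brings back leptoquarks and violates the second-order condition. An extension that avoids both has to change the algebra, the fermion content or one of the axioms. Our results concern the finite triple only, and we have not studied the spectral action on the new components.

\end{document}
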